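# Short proofs of the Peaslee–Sali–Yan theorems on two-rowed configurations in ternary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peaslee, Sali and Yan proved that $\operatorname{forb}(m,3,p\cdot K_2)-\operatorname{forb}(m,3,p\cdot I_2)\sim\frac12p(\log_2p)^2$, and they determined $\operatorname{forb}(m,3,F(p-q,p,p,p-q))$ exactly for a wide range of $q$. We give short, self-contained proofs of both theorems. The first reduces to a crude count of columns containing a long run of 2's. The second reduces to summing one quantity over a square of pairs of rows. The proofs also give an error term in the first theorem and a larger range of validity in the second.

## 1. Introduction

We regard an $m$-rowed matrix with entries in $\{0,1,2\}$ and distinct columns as a set $A\subseteq\{0,1,2\}^m$. It *avoids* a $(0,1)$-matrix $F$ if none of its submatrices is a row and column permutation of $F$. The largest size of such a set is denoted by $\operatorname{forb}(m,3,F)$.

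Throughout, $p\ge2$ is an integer and
$$\lambda=p-1,\qquad r=\lceil\log_2\lambda\rceil,\qquad k=\lfloor r/2\rfloor+1,$$
so that $2^{r-1}<\lambda\le2^r$. We also put
$$N_r=\binom k2+\binom{r+2-k}2=k(r+1-k).$$

For an integer $0\le q\le p$, let $F_q=F(p-q,p,p,p-q)$ be the two-rowed matrix with $p$ copies of each of the columns $01,10$ and $p-q$ copies of each of $00,11$. Thus $F_0=p\cdot K_2$ and $F_p=p\cdot I_2$. Write
$$\Delta(m,p,q)=\operatorname{forb}(m,3,p\cdot K_2)-\operatorname{forb}(m,3,F_q).$$

### Previous results

Dillon and Sali [1] determined $\operatorname{forb}(m,3,p\cdot K_2)$ for $m\ge r+2$ and showed that $\Delta(m,p,p)\le\lambda\binom{r+1}2$. They also stated a lower bound asymptotic to $\frac14p(\log_2p)^2$. The best previous results are the following, due to Peaslee, Sali and Yan [3]. I know of no earlier proofs other than theirs.

**(A)** [3, Proposition 1.4 and Theorem 1.5]. For $m\ge2r+2$, the number $g_p=\Delta(m,p,p)$ does not depend on $m$, and $g_p\sim\frac12p(\log_2p)^2$.

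**(B)** [3, Theorem 1.6 and Corollary 1.7]. For $m\ge2N_r+2$ and $0\le q\le\lambda$, we have $\Delta(m,p,q)=qN_r$ in each of these cases:

- (i) $2q\le\lambda-2^{r-1}$;
- (ii) $p\le2^{r-1}+2q$, $\;qN_r\le2^{r-3}$, and $2q\le k(\lambda-2^{r-1})$;
- (iii) $q=1$.

### Results of this paper

**Theorem 1.** *For $m\ge2r+2$, the number $g_p=\Delta(m,p,p)$ does not depend on $m$. As $p\to\infty$,*
$$g_p=\tfrac12p(\log_2p)^2+O(p\log p\log\log p).$$

**Theorem 2.** *Let $m\ge2r+2$. Then $\Delta(m,p,q)=qN_r$ if $q=1$, or if*
$$4q\le\lambda\qquad\text{and}\qquad2q\le k(\lambda-2^{r-1}).\tag{H}$$

Theorem 1 contains (A). To see that Theorem 2 contains (B), first note that $N_r\ge r$. Condition (i) implies (H), because $\lambda-2^{r-1}\le\lambda/2$. Condition (ii) implies (H) as well: for $r\ge1$ it gives $4q\le4qN_r\le2^{r-1}<\lambda$, and for $r=0$ its last inequality forces $q=0$. Also, (H) holds for each fixed $q$ once $p$ is large, since then $\lambda-2^{r-1}\ge1$ and $k\to\infty$.

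Compared with (B), the required number of rows drops from about $r^2/2$ to $2r+2$, and the restriction $qN_r\le2^{r-3}$ is relaxed to $q\le\lambda/4$.

### What is simpler

The proof of (A) in [3] normalises an extremal matrix by an exchange argument and compares $m$ with $m+1$ in both directions. It then sorts columns by their number of marks and by the factorisations of that number, and takes two successive limits. Here a single inequality, (4) below, gives both the independence of $m$ and the asymptotics.

The proof of (B) in [3] locates the "non-edges" of an auxiliary digraph by case analysis. It then studies operations on a triangular array through two separate inductions, and treats two parameter ranges separately (Lemmas 2.11–2.13 and 2.17–2.21 there). The case $q=1$ needs further checks for each $r\le6$. Here one double count, Lemma 5, covers all these cases. It needs no induction and no information about where the non-edges lie.

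Several ingredients are retained from earlier work. Marks, counting by supports and the reduction to a transitive tournament come from [1]. Markings with constant pairs, the two-block construction and the idea of counting multiply marked columns with weight $\frac12$ come from [3]. Lemma 3 uses the usual induction for the Sauer–Shelah lemma. The notion of a good marking was suggested by the correspondence between trees and extremal families of VC-dimension one (see [2, Proposition 2.1]). Everything we use is proved below.

## 2. Marks

From now on $m\ge2r+2$. Put
$$B=\sum_{X\subseteq[m]}(|X|+1)=2^m+m2^{m-1},\qquad U=B+\lambda\binom m2 .$$

A *marking* assigns a symbol $c(i,j)\in\{0,1\}$ to each ordered pair of distinct rows. A column $v$ has a *mark* at $\{i,j\}$ if $v_i=c(i,j)$ and $v_j=c(j,i)$. The pair $\{i,j\}$ is *constant* if $c(i,j)=c(j,i)$. We write $i\to j$ if $c(i,j)=0$ and $c(j,i)=1$.

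Given $q$, we say that $A$ *fits* the marking if each constant pair is marked in at most $\lambda-q$ columns of $A$, and each other pair in at most $\lambda$ columns. A matrix avoids $F_q$ exactly when, on every pair of rows, some binary pattern occurs less often than it does in $F_q$. Hence **$A$ avoids $F_q$ if and only if it fits some marking.**

The *support* of a column is the set of rows where it is not 2. For a given marking, let $u(X)$ be the number of unmarked columns in $\{0,1,2\}^m$ with support $X$.

**Lemma 3.** *Every marking has at most $B$ unmarked columns. If $A$ fits the marking, then $|A|\le U$, and for each triple $T$ of rows,*
$$|A|\le U-(4-u(T))\,2^{m-3}.\tag{1}$$

*Proof.* Let $i\notin X$. Each unmarked column with support $X\cup\{i\}$ arises from an unmarked column $v$ with support $X$ by changing $v_i$ to 0 or 1. Both extensions of $v$ are unmarked if and only if $v_h=1-c(h,i)$ for every $h\in X$. This holds for at most one $v$, so
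$$u(X\cup\{i\})\le u(X)+1.\tag{2}$$
As $u(\emptyset)=1$, we get $u(X)\le|X|+1$ for all $X$. For the $2^{m-3}$ sets $X\supseteq T$ we get $u(X)\le|X|+1-(4-u(T))$. Now sum over $X$, and note that $A$ has at most $\lambda\binom m2$ marked columns. ∎

In particular, we recover the formula of [1]:
$$\operatorname{forb}(m,3,p\cdot K_2)=U.\tag{3}$$
To attain $U$, take the $B$ columns with at most one 0 and, for each pair of rows, $\lambda$ of the $2^{m-2}$ columns whose 0's are exactly in that pair.

## 3. Proof of Theorem 1

Let $q=p$. A marking that some matrix fits then has no constant pair, so $\to$ is a tournament.

**The transitive tournament.** Suppose first that $i\to j$ for all $i<j$. A mark is then a 0 above a 1. A column is unmarked exactly when, ignoring its 2's, it reads $1\cdots10\cdots0$. There are exactly $B$ such columns.

Call $j-i$ the *length* of the pair $i<j$. For $0\le t\le r$, exactly $\binom{t+1}2$ pairs have length at least $m-t$. Let $W_t$ be the set of marked columns all of whose marks have length at least $m-t$. A column outside $W_t$ is unmarked or has a mark at one of the other $\binom m2-\binom{t+1}2$ pairs. So every fitting $A$ satisfies
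$$|A|\le U-\lambda\binom{t+1}2+|A\cap W_t|.\tag{4}$$

Let $M$ be the largest size of a fitting subset of $W_r$. We claim that the largest fitting matrix has exactly $U-\lambda\binom{r+1}2+M$ columns. The upper bound is (4) with $t=r$.

For the lower bound, take a fitting subset of $W_r$ of size $M$ and all $B$ unmarked columns. For each pair $i<j$ of length less than $m-r$, add $\lambda$ columns whose only mark is at that pair. To obtain them, put 0 in row $i$, 1 in row $j$, 2's in between, entries from $\{1,2\}$ above, and entries from $\{0,2\}$ below. This gives $2^{m-1-(j-i)}\ge2^r\ge\lambda$ choices, and proves the claim.

**Other tournaments do no better.** All transitive tournaments are the same up to renumbering the rows. A non-transitive tournament has a cyclic triangle $T$. An unmarked column with support $T$ is constant on $T$, so $u(T)=2$. By (1), every fitting $A$ then has
$$|A|\le U-2^{m-2}\le U-2^r\cdot2^r\le U-\lambda\binom{r+1}2.$$
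Hence the transitive tournament is optimal, and by (3),
$$\Delta(m,p,p)=\lambda\binom{r+1}2-M.\tag{5}$$

**The columns of $W_t$.** Let $v\in W_t$, and take a shortest mark $i<j$ of $v$. Every entry strictly between these rows is 2, since a 0 or 1 there would give a shorter mark. Also $j\ge m-t+i$, and so $1\le i\le t$. Thus
$$v\text{ equals 2 outside its first }i\text{ rows and its last }t+1-i\text{ rows.}\tag{6}$$
Each of these two blocks has at most $t$ rows. As $t<m-t$, neither block contains a mark. An unmarked block with $\ell$ rows can be filled in at most $(\ell+1)2^\ell$ ways. Summing over $i$ gives
$$|W_t|\le t(t+1)^2\,2^{t+1}.\tag{7}$$

**Independence of $m$.** By (6), every column of $W_r$ equals 2 in its middle $m-2r$ rows. Each of its marks joins one of the first $r$ rows to one of the last $r$ rows. Inserting or deleting middle rows of 2's changes $m$ and the lengths of all these marks by the same amount. This identifies the sets $W_r$, together with their marks, for all $m\ge2r+2$. So $M$ does not depend on $m$, and by (5) neither does $g_p=\Delta(m,p,p)$.

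**Asymptotics.** For large $p$, take $t=r-\lceil2\log_2r\rceil$. Then (7) gives $|W_t|\le r^32^{t+1}\le2r2^r<4r\lambda$. Applying (4) to an optimal matrix, and using (5), we get
$$\lambda\binom{t+1}2-4r\lambda\le g_p\le\lambda\binom{r+1}2 .$$
Both bounds are $\frac12\lambda r^2+O(\lambda r\log r)$. Since $r=\log_2p+O(1)$, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

Now let $0\le q\le\lambda$. We write $z_+=\max(z,0)$.

### 4.1. Good markings

A row $h$ *separates* two other rows $i,j$ if $c(h,i)\ne c(h,j)$. We then call $h$ a *separator* of the triple $\{h,i,j\}$. A marking is *good* if no triple has two separators. Equivalently,
$$h\text{ separates }i,j\quad\Longrightarrow\quad c(i,h)=c(i,j)\ \text{ and }\ c(j,h)=c(j,i).\tag{8}$$
Let $s(i,j)$ be the number of rows other than $i,j$ that do not separate $i,j$.

**Lemma 4.** *For a good marking:*

- (a) *the relation $\to$ is a strict partial order;*
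- (b) *exactly $B$ columns are unmarked;*
- (c) *exactly $2^{s(i,j)}$ columns have their only mark at $\{i,j\}$.*

*Proof.* (a) The relation is asymmetric by definition. If $i\to h\to j$, then $h$ separates $i,j$, and (8) gives $i\to j$.

For (b) and (c), note that for distinct rows $h,h',i$,
$$v_h\ne c(h,i)\ \text{ and }\ v_{h'}\ne c(h',i)\quad\Longrightarrow\quad v\text{ has no mark at }\{h,h'\}.\tag{9}$$
Indeed, such a mark would make both $h$ and $h'$ separators of $\{h,h',i\}$.

(b) We show that equality holds in (2). The column with support $X$ and entries $v_h=1-c(h,i)$ is unmarked by (9), and it has two unmarked extensions. It remains to show that every unmarked $v$ with support $X$ has at least one.

Suppose that setting $v_i=0$ creates a mark at $\{h,i\}$, and setting $v_i=1$ creates a mark at $\{h',i\}$. Then $c(i,h)=0$ and $c(i,h')=1$, so $i$ separates $h,h'$. By (8), $v_h=c(h,i)=c(h,h')$ and $v_{h'}=c(h',i)=c(h',h)$. So $v$ was already marked, a contradiction.

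(c) Set $v_i=c(i,j)$ and $v_j=c(j,i)$. For each other row $h$, we find the values of $v_h$ that create no mark with $i$ or $j$.

If $h$ separates $i,j$, then by (8) both 0 and 1 create such a mark, so only 2 is allowed. Otherwise $c(h,i)=c(h,j)$. This common value creates such a mark, because at least one of $i,j$ is not a separator of $\{h,i,j\}$. The other two values are allowed.

By (9), allowed values create no marks among themselves. So there are $2^{s(i,j)}$ columns. ∎

### 4.2. The construction

Call the first $k$ rows the top block, and the last $r+2-k$ rows the bottom block. Put $c(h,i)=0$ whenever $h$ is in the top block, and $c(h,i)=1$ whenever $h$ is in the bottom block. For every other $h$, put $c(h,i)=0$ if $h<i$, and $c(h,i)=1$ if $h>i$.

Only the middle row of a triple can be a separator, so this marking is good. The $r+2$ block rows separate nothing, so $s(i,j)\ge r$ for every pair. The constant pairs are exactly the $N_r$ pairs lying inside a block.

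By Lemma 4, there are $B$ unmarked columns, and each pair is the only mark of at least $2^r\ge\lambda$ columns. Take all the unmarked columns, $\lambda-q$ singly marked columns for each constant pair, and $\lambda$ for each other pair. This matrix fits the marking and has $U-qN_r$ columns. Hence
$$\Delta(m,p,q)\le qN_r.\tag{10}$$

### 4.3. The double count

**Lemma 5.** *A good marking with $n$ constant pairs satisfies*
$$\sum_{i\to j}\bigl(r-s(i,j)\bigr)_+\ \ge\ k(N_r-n).$$

*Proof.* By Lemma 4(a), we may number the rows so that $i\to j$ implies $i<j$. Let $I$ be the first $k$ rows and $J$ the last $k$ rows. They are disjoint, since $2k\le r+2\le m$. Define
$$\begin{aligned}
x_i&=\#\{h\ne i: i\not\to h\}=(i-1)+\#\{h>i:\{i,h\}\text{ is constant}\},\\
y_j&=\#\{h\ne j: h\not\to j\}=(m-j)+\#\{h<j:\{h,j\}\text{ is constant}\}.
\end{aligned}$$
Let $n'$ be the number of constant pairs in $I\times J$. In $\sum_{i\in I}x_i+\sum_{j\in J}y_j$, these pairs are counted twice, and every other constant pair is counted at most once. So this sum is at most $k(k-1)+n+n'$. Therefore
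$$\sum_{(i,j)\in I\times J}(r-x_i-y_j)\ \ge\ k\bigl(kr-k(k-1)-n-n'\bigr)=k(N_r-n-n').\tag{11}$$

Suppose $\{i,j\}$ is constant. By transitivity, no $h$ satisfies $i\to h\to j$, so each of the other $m-2$ rows is counted in $x_i$ or in $y_j$. Also $j$ is counted in $x_i$, and $i$ in $y_j$. Thus the term of this pair in (11) is at most $r-m\le-k$. Deleting these $n'$ terms leaves a sum of at least $k(N_r-n)$.

Each remaining term has $i\to j$. A row $h$ with $i\to h\to j$ separates $i,j$, so $s(i,j)\le x_i+y_j$. Hence the term is at most $(r-s(i,j))_+$, and the lemma follows. ∎

### 4.4. The upper bound on $|A|$

**Lemma 6.** *Suppose that a real number $\theta\in[0,q]$ satisfies*
$$2\theta d\le k(\lambda-2^{r-d})\qquad\text{for }d=1,\dots,r.\tag{12}$$
*Then $\Delta(m,p,q)\ge\theta N_r$.*

*Proof.* Let $A$ fit a marking. By (3), we must show that $|A|\le U-\theta N_r$.

Suppose first that some triple $T$ has two separators. Each of its three pairs marks two of the eight columns with support $T$. Two of these pairs can mark the same column only if their common row is not a separator, and then they share just one column. So at least five of the eight columns are marked, and $u(T)\le3$. By (1), $|A|\le U-2^{m-3}$. This suffices, because
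$$\theta N_r\le2^r\cdot k(r+1-k)\le2^r\cdot2^{k-1}\cdot2^{r-k}=2^{2r-1}\le2^{m-3}.$$

Now suppose that the marking is good and has $n$ constant pairs. Let each column of $A$ with exactly one mark give weight 1 to that pair. Let each column with several marks give weight $\frac12$ to each of them. The total weight is at least the number of marked columns of $A$.

A constant pair receives weight at most $\lambda-q$. By Lemma 4(c), a pair $i\to j$ receives at most
$$\frac{\lambda+\min\{\lambda,2^{s(i,j)}\}}2\ \le\ \lambda-\frac\theta k\bigl(r-s(i,j)\bigr)_+ .$$
This inequality is trivial if $s(i,j)\ge r$, and otherwise it is (12) with $d=r-s(i,j)$. Adding the at most $B$ unmarked columns and applying Lemma 5, we obtain
$$|A|\le U-qn-\theta(N_r-n)\le U-\theta N_r.\qquad∎$$

### 4.5. Conclusion

If $r=0$, then $N_r=0$, and (10) together with Lemma 3 gives $\Delta(m,p,q)=0$. So let $r\ge1$.

Assume (H). By (10) and Lemma 6, it suffices to verify (12) for $\theta=q$. Its left side is linear in $d$ and its right side is concave in $d$, so we need only check $d=1$ and $d=r$. The case $d=1$ is the second inequality of (H). For $d=r$, we use $4q\le\lambda$, then $\lambda\ge2^{r-1}+1\ge r+1$, and then $r+1\le2k$:
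$$2qr\le\frac{\lambda r}2\le\frac{(\lambda-1)(r+1)}2\le k(\lambda-1).$$

Finally, let $q=1$.

- For $p\ge5$ we have $\lambda\ge4$ and $k\ge2$, so (H) holds.
- For $p=4$ we have $(\lambda,r,k)=(3,2,2)$, and (12) holds with $\theta=1$.
- For $p=3$ we have $(\lambda,r,k)=(2,1,1)$, and (12) holds with $\theta=\frac12$. So the integer $\Delta(m,3,1)$ lies in $[\frac12,1]$, and it equals $1=N_1$.

This proves Theorem 2. ∎
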